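\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thms}{Theorem}
\renewcommand{\thethms}{\Alph{thms}}
\newtheorem{cnds}{Condition}
\renewcommand{\thecnds}{(A\arabic{cnds})}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\db}{\bar\partial_b}
\newcommand{\boxb}{\square_b}
\newcommand{\hboxb}{\widehat{\square}_b}
\newcommand{\hd}{\hat d}
\newcommand{\hH}{\widehat H}
\newcommand{\oD}{\bar D}
\newcommand{\dO}{\partial\Omega}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The $\db$-Neumann problem on noncharacteristic domains]{A short proof
of sharp regularity for the $\db$-Neumann problem on noncharacteristic domains}
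\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32V05, 32W10, 35H20}

\begin{abstract}
We give a short proof of a theorem of Hladky: on a noncharacteristic domain in
a strictly pseudoconvex manifold, cut out by a function of one CR function,
closed range of the Kohn Laplacian in $L^2$ implies sharp Folland--Stein
estimates for the canonical solution. We prove the estimates for the resolvent
at every point off the spectrum and then average over a circle about the
origin. The argument needs neither elliptic regularization nor interpolation,
and it removes the normalization that the original theorem imposes on the
contact form.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is regularity up to the boundary for the
$\db$-Neumann problem. Throughout, $\Omega$ is a smoothly bounded precompact
domain in a strictly pseudoconvex pseudohermitian manifold $(M,\eta)$ of
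dimension $2n+1$. Its boundary has no characteristic points, and the following
holds.

\begin{cnds}
There is a smooth CR function $w$ such that $\Omega$ has a defining function of
the form $\varrho=\varrho(w,\bar w)$.
\end{cnds}

Domains defined by one CR function arose in Kuranishi's work on the embedding
problem \cite{Ku}, where a weighted Neumann problem is solved. Shaw \cite{Sh}
obtained unweighted $L^2$ existence on embedded manifolds under a convexity
assumption, and Diaz \cite{Di} proved boundary regularity for a related problem
in the noncharacteristic case. The spaces suited to sharp estimates were found
by Folland and Stein \cite{FS}, who settled the interior theory. Sharp
estimates at the boundary are due to Hladky. He treated model domains in
\cite{H1,H2}. In \cite{H3} he treated all domains as above on which the Kohn
Laplacian $\boxb$ has closed range, provided that $\eta$ is normalized as
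follows.

\begin{cnds}
Near $\dO$ the length of $\db\bar w$ is constant on each level set of $w$.
\end{cnds}

The energy form of the problem does not control all horizontal derivatives, and
the kernel of $\boxb$ may have infinite dimension \cite{H1}. Thus neither the
compactness method of Kohn and Nirenberg \cite{KN} nor Street's recent theory
of maximally subelliptic forms \cite{St} applies. The proof in \cite{H3}, which
is the only one we know of, splits $\boxb$ into two operators. Each is studied
by elliptic regularization, with interpolation on the level sets of $w$ to cope
with jumps in their cohomology, and the two are then recombined.

We give a shorter proof of the main theorem of \cite{H3}, and we do not assume
(A2).

\begin{thms}\label{A}
Let $\Omega$ be noncharacteristic and satisfy \textup{(A1)}, let $n\ge3$ and
$1\le q\le n-2$, and suppose that $\boxb$ has closed range in
$L^2_{(0,q)}(\Omega)$. The equation $\boxb u=f$ has a solution
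$u\perp\Ker\boxb$ exactly when $f\perp\Ker\boxb$, and this solution is unique.
For every integer $k\ge0$, if $f\in S^k$ then $u\in S^{k;2}$ and
\[ \|u\|_{k;2}\lesssim\|f\|_k. \]
Moreover $\boxb$ is an isomorphism of
$S^{k;2}\cap(\Ker\boxb)^\perp\cap\Dom\boxb$ onto $S^k\cap(\Ker\boxb)^\perp$.
\end{thms}

The spaces are those of \cite{H3} and are recalled in Section~\ref{S:def}. The
solution loses no Folland--Stein derivative, and it gains two in the interior
and along the level sets of $w$. We deduce Theorem~\ref{A} from a statement in
which neither the kernel nor the range appears.

\begin{thms}\label{B}
Let $\Omega$ be noncharacteristic and satisfy \textup{(A1)}, and let $n\ge3$
and $1\le q\le n-2$. If $z$ is not in the spectrum of $\boxb$ on
$L^2_{(0,q)}(\Omega)$, then $(\boxb-z)^{-1}$ is bounded from $S^k$ to $S^{k;2}$
for every $k\ge0$. The bound is locally uniform in $z$.
\end{thms}

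When the range is closed, the Neumann operator is the mean of $(\boxb-z)^{-1}$
over a small circle $|z|=r$, so Theorem~\ref{A} follows. The advantage of the
resolvent is that $\boxb-z$ is invertible, so a derivative of a solution can be
estimated just by finding the equation that it solves. The cohomology of the
level sets never enters.

To prove Theorem~\ref{B} we write the energy form near $\dO$ as
$\|Au\|^2+(Ku,u)$, where $A$ is a Cauchy--Riemann operator in $w$ and $K$ acts
along the level sets. The Lax--Milgram lemma gives all derivatives along the
level sets. Difference quotients along one vector field, a rotation in a
conformal coordinate, give the others. One integration by parts then supplies
the extra gain for those quantities that vanish on $\dO$.

Several ingredients are borrowed. From \cite{H3} we take the splitting of forms
into tangential and normal parts, the operator classes $\Psi_l$, the idea of
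commuting with a Laplacian on the level sets, and the use of the Dirichlet
conditions satisfied by $\varrho u$ and $\oD u^\top$. The difference quotients
are Nirenberg's \cite{Ni}. The choice of a tangential field that almost
commutes with the Cauchy--Riemann operator follows the vector field method of
Boas and Straube \cite{BS}. The contour formula is the classical one for a
reduced resolvent \cite{Ka}, and passing commutator bounds to a resolvent is
standard in spectral theory \cite{ABG}.

No result of \cite{H1,H2,H3} is used in the proofs. In particular we do not
pass through the a priori inequality of \cite[\S8]{H3}; see Remark~\ref{R}.
Apart from textbook material, we rely only on the interior theorem of Folland
and Stein.

\section{Basic Definitions}\label{S:def}

Let $H=\ker\eta$, and let $\mathbb CH=T^{1,0}\oplus T^{0,1}$ be the CR
structure. Sections of $H$ are called horizontal. The Levi form and the volume
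$\eta\wedge(d\eta)^n$ determine the $L^2$ inner product $(\cdot,\cdot)$ and
norm $\|\cdot\|$. A dagger denotes a formal adjoint. Let $Z_0,\dots,Z_{n-1}$ be
a local orthonormal frame of $T^{1,0}$, and let $e_j$ be exterior
multiplication by the $(0,1)$-form $\theta^{\bar j}$ dual to $\bar Z_j$. Up to
terms of order zero,
\[
\db=\sum_j e_j\bar Z_j,\qquad
\vartheta_b:=\db^\dagger=-\sum_j e_j^\dagger Z_j .
\]
On $L^2(\Omega)$ we give $\db$ its maximal domain and let $\db^*$ be the
Hilbert space adjoint. With its natural domain, $\boxb=\db\db^*+\db^*\db$ is
self-adjoint and nonnegative \cite{CS}. We also write $\boxb$ for the formal
operator $\db\vartheta_b+\vartheta_b\db$.

The Folland--Stein space $S^k$, with norm $\|\cdot\|_k$, consists of the forms
whose distributional horizontal derivatives of order at most $k$ lie in $L^2$.
Brackets of horizontal fields span $TM$, so
$\bigcap_kS^k=C^\infty(\overline\Omega)$. Also $C^\infty(\overline\Omega)$ is
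dense in $S^k$. Indeed, by Darboux's theorem we may work locally in the
Heisenberg group. Left translations commute with the left-invariant horizontal
fields, and their generators span every tangent space. So one can translate
across the boundary and then mollify by left convolution, exactly as for
ordinary Sobolev spaces.

\begin{thm}[Folland--Stein {\cite[\S16]{FS}}]\label{FS}
Let $U'\Subset U$ be open sets in a strictly pseudoconvex pseudohermitian
manifold of dimension $2m+1$, and let $0<q<m$. If $v\in L^2(U)$ is a
$(0,q)$-form with $\boxb v\in S^k(U)$, then $v\in S^{k+2}(U')$ and
$\|v\|_{S^{k+2}(U')}\lesssim\|\boxb v\|_{S^k(U)}+\|v\|_{L^2(U)}$.
\end{thm}

That $\dO$ is noncharacteristic means that $d\varrho|_H\ne0$ at each of its
points. By (A1), $dw\colon H\to\mathbb C$ is then onto near $\dO$. The level
sets of $w$ near $\dO$ will be called \emph{leaves}. They are closed subsets of
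level sets of $\varrho$, hence compact. They are strictly pseudoconvex of
dimension $2n-1$, with contact distribution $\hH=H\cap\ker dw$.

Near $\dO$ we always take $\theta^{\bar0}=\db\bar w/|\db\bar w|$, so that
$Z_1,\dots,Z_{n-1}$ are tangent to the leaves. A form is \emph{tangential} if
its contraction with $\bar Z_0$ vanishes; such forms are identified with forms
on the leaves. Every $(0,q)$-form is uniquely
$u=u^\top+\theta^{\bar0}\wedge u^\perp$ with $u^\top$ and $u^\perp$ tangential,
and we identify $u$ with the pair $(u^\top,u^\perp)$. Define operators $\hd$
and $\oD$ on tangential forms by
\[ \db\alpha=\hd\alpha+\theta^{\bar0}\wedge\oD\alpha . \]
Let $\hboxb$ be the Kohn Laplacian of the leaves on $(0,q)$-forms, and put
$\Lambda^2=1+\hboxb$.

\begin{defn}
Let $\xi$ be a smooth function that is supported in a thin collar of $\dO$,
constant on the leaves, and equal to $1$ near $\dO$. The Banach space $S^{k;2}$
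consists of the $(0,q)$-forms for which
\[
\|u\|_{k;2}=\sum_{m=0}^2\|\varrho^mu\|_{k+m}+\|\xi u^\perp\|_{k+2}
+\|\oD(\xi u^\top)\|_{k+1}+\|\Lambda^2(\xi u^\top)\|_k<\infty .
\]
\end{defn}

The term with $m=2$ shows that the choice of $\xi$ is immaterial. In
\cite[\S8]{H3} a second-order operator $\Lambda^2$ is applied to $\xi u^\perp$
as well; that term is dominated by $\|\xi u^\perp\|_{k+2}$.

\section{Normalization}

We normalize the function $w$ and leave $\eta$ alone. Being a submersion near
$\dO$, $w$ maps each component of $\dO$ onto a smooth Jordan curve, and
$\varrho$ is negative just to one side of this curve. That side is a Jordan
domain in the Riemann sphere. Let $\phi$ map it conformally onto the unit disc.
By the Kellogg--Warschawski theorem \cite[\S3.3]{Po}, $\phi$ extends to a
smooth diffeomorphism of the closures. Near the given component of $\dO$, in
$\overline\Omega$, put
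\[ x+iy=\log\phi(w),\qquad y\in\mathbb R/2\pi\mathbb Z . \]
Then $x+iy$ is CR, $x$ is a defining function, and $(x,y)$ labels the leaves.
Fix a thin collar $C=\{-\epsilon<x\le0\}$. Note that forms in $C_c^\infty(C)$
need not vanish on $\dO$.

Let $X$ and $Y$ be the horizontal fields orthogonal to $\hH$ that project to
$\partial_x$ and $\partial_y$. Since $\bar Z_0(x+iy)=0$, we have
$\bar Z_0=\gamma(X+iY)$ for a nowhere vanishing function $\gamma$.

Choose any metric connection $\nabla$ on the bundles of tangential forms, and
let vector fields act through it, componentwise on pairs. There is one
exception: $Y$ acts as $\nabla_Y+\frac12\operatorname{div}Y$, which makes it
skew-adjoint. Put
\[ W_\pm=X\pm iY . \]
Let $\Psi_l$ denote the sums of products of smooth bundle maps and at most $l$
derivatives along $\hH$, with coefficients smooth on $\overline C$. These
operators act on each leaf separately. Their adjoints lie in $\Psi_l$, and they
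produce no boundary terms. Note that $\hd\in\Psi_1$ and
$\oD\in\gamma W_++\Psi_0$.

\begin{lemma}\label{comm}
The flows of $X$ and $Y$ carry leaves to leaves and preserve $\hH$. Moreover
\[
[X,\Psi_l]\subset\Psi_l,\qquad [Y,\Psi_l]\subset\Psi_l,\qquad [X,Y]\in\Psi_2 .
\]
\end{lemma}

\begin{proof}
If $U$ is a section of $\hH$, then $[X,U]$ annihilates $x$ and $y$, and
$\eta([X,U])=-d\eta(X,U)=0$ by orthogonality. So $[X,U]$ is a section of $\hH$,
and likewise for $Y$. The field $[X,Y]$ also annihilates $x$ and $y$, and the
tangent space of a leaf is spanned by $\hH$ and its brackets.
\end{proof}

Let $E^{k,l}$ be the space of those $v$ with $\psi v\in S^k(C)$ for all
$\psi\in\Psi_l$. Summing $\|\psi v\|_k$ over a finite set of generators of
$\Psi_l$ gives a norm $\|v\|_{(k,l)}$. Thus $E^{k,0}=S^k(C)$. Since $\hH$, $X$
and $Y$ span $H$, Lemma~\ref{comm} gives
\begin{equation}\label{rec}
\|v\|_{(k+1,l)}\approx\|v\|_{(k,l+1)}+\|Xv\|_{(k,l)}+\|Yv\|_{(k,l)},
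\end{equation}
each side being finite when the other is. Any two of $X,Y,W_+,W_-$ may be used
here in place of $X,Y$. Integration by parts along the leaves gives
\begin{equation}\label{ibp}
|(v,\psi v')|\lesssim\|v\|_{(0,i)}\|v'\|_{(0,j)}
\qquad(\psi\in\Psi_{i+j},\ v\in E^{0,i},\ v'\in C_c^\infty(C)).
\end{equation}

\section{Decomposition of the Kohn Laplacian}

Let $\cD$ be the space of smooth $(0,q)$-forms on $\overline\Omega$ with
$u^\perp=0$ on $\dO$, and let $\cD_C=\cD\cap C_c^\infty(C)$. Put
\[
Q(u,v)=(\db u,\db v)+(\vartheta_bu,\vartheta_bv),\qquad
Q_z(u,v)=Q(u,v)-z(u,v).
\]
Let $V\subset L^2$ be the completion of $\cD$ for the inner product $Q_{-1}$,
and let $P$ be the self-adjoint operator of the closed form $Q$ on $V$. We work
with $P$, and show in Section~\ref{S:proofs} that $P=\boxb$.

Greek indices run from $1$ to $n-1$. Put $\kappa=q/(n-1)$ and
\[
L=1+\sum_\mu\bigl((1-\kappa)\bar Z_\mu^\dagger\bar Z_\mu
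+\kappa Z_\mu^\dagger Z_\mu\bigr)\in\Psi_2 .
\]
This operator is independent of the frame and acts separately on $u^\top$ and
$u^\perp$. Since $0<\kappa<1$, we have $(Lu,u)\approx\|u\|_{(0,1)}^2$.

\begin{lemma}\label{decomp}
There are $c_1,c_2\in\Psi_0$ and a symmetric $K\in L+\Psi_1$ such that
\[
Q(u,v)=(Au,Av)+(Ku,v)\qquad(u,v\in\cD_C),
\]
where
\[
Au=\bigl(\oD u^\top+c_1u^\perp,\ \oD u^\perp+c_2u^\perp\bigr).
\]
Also $\hboxb\in L+\Psi_1$.
\end{lemma}

\begin{proof}
Write $u=(\alpha,\beta)$. As $\theta^{\bar0}$ is a multiple of the $\db$-closed
form $\db\bar w$, we have
$\db(\theta^{\bar0}\wedge\beta)=-\theta^{\bar0}\wedge d_1\beta$ with
$d_1\in\hd+\Psi_0$. Hence
\begin{equation}\label{blocks}
\db u=(\hd\alpha,\ \oD\alpha-d_1\beta),\qquad
\vartheta_bu=(\hd^\dagger\alpha+\oD^\dagger\beta,\ -d_1^\dagger\beta).
\end{equation}
Put $\Delta=\hd\hd^\dagger+\hd^\dagger\hd$, and define $\Delta_1$ from $d_1$ in
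the same way. Since $\beta=0$ on $\dO$, integration by parts gives
\begin{align*}
Q(u,u)={}&\|\oD\alpha\|^2+\|\oD\beta\|^2+(\Delta\alpha,\alpha)
+\bigl((\Delta_1+[\oD,\oD^\dagger])\beta,\beta\bigr)\\
&+2\re\bigl((\oD\hd^\dagger-d_1^\dagger\oD)\alpha,\beta\bigr).
\end{align*}
The frame is orthonormal for the Levi form and the leaves are transverse to
$H$. So there is a complex vector field $\tau$, tangent to the leaves, with
$[Z_j,\bar Z_m]\equiv\delta_{jm}\tau$ modulo $\mathbb CH$. On tangential forms
of degree $p$ we obtain, modulo $\Psi_1$,
\[
\Delta\equiv\Delta_1\equiv
-\sum_\mu Z_\mu\bar Z_\mu+\sum_{\mu,\nu}e_\mu e_\nu^\dagger[Z_\nu,\bar Z_\mu]
\equiv-\sum_\mu Z_\mu\bar Z_\mu+p\tau ,
\]
while in every degree
\begin{equation}\label{scalar}
L\equiv-\sum_\mu Z_\mu\bar Z_\mu+\kappa\sum_\mu[Z_\mu,\bar Z_\mu]
\equiv-\sum_\mu Z_\mu\bar Z_\mu+q\tau .
\end{equation}
Thus $\hboxb\equiv\Delta\equiv L$ in degree $q$, and $\Delta_1+\tau\equiv L$ in
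degree $q-1$. Furthermore
\[
[\oD,\oD^\dagger]\in\tau+\Psi_1+\Psi_0\oD+\Psi_0\oD^\dagger,\qquad
\oD\hd^\dagger-d_1^\dagger\oD\in\Psi_1+\Psi_0\oD ,
\]
the second by Lemma~\ref{comm}. Integrating by parts once more in the term
containing $\oD^\dagger\beta$, and taking real parts, we get
\begin{align*}
Q(u,u)={}&\|\oD\alpha\|^2+2\re(\oD\alpha,c_1\beta)
+\|\oD\beta\|^2+2\re(\oD\beta,c_2\beta)\\
&+\re\bigl((L+\psi)u,u\bigr)
\end{align*}
with $c_1,c_2\in\Psi_0$ and $\psi\in\Psi_1$. Complete the squares and polarize.
\end{proof}

In particular $\boxb=A^\dagger A+K$ formally on $C$, and
\begin{equation}\label{A-form}
A\in\gamma W_++\Psi_0,\qquad A^\dagger\in-\bar\gamma W_-+\Psi_0 .
\end{equation}
For integers $s\ge0$, let $V_s\subset L^2$ be the completion of $\cD_C$ in the
norm
\[ |u|_s=\|u\|_{(0,s+1)}+\|Au\|_{(0,s)} . \]
Lemma~\ref{decomp} shows that $Q_{-1}(u,u)\approx|u|_0^2$ on $\cD_C$. So $V_0$
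is the closure of $\cD_C$ in $V$.

\section{Analysis on the foliation}

\begin{lemma}\label{leaf}
Let $G$ be either $L+\lambda$ with $\lambda\ge0$, or $\Lambda^2$. Then $G$ is a
bijection of $C_c^\infty(C)$, and on this space
\begin{equation}\label{leafest}
\|v\|_{(k,l+2)}\lesssim\|Gv\|_{(k,l)} .
\end{equation}
Moreover $(L+\lambda)\cD_C=\cD_C$, and $(L^sv,v)\approx\|v\|^2_{(0,s)}$ for
$v\in C_c^\infty(C)$ and integers $s\ge0$.
\end{lemma}

\begin{proof}
On a single leaf, $G$ is given by a form that is coercive on $S^1$. So $Gv=f$
has a unique solution in $S^1$. In a local frame both $G$ and $\hboxb$ equal
the scalar operator \eqref{scalar} modulo $\Psi_1$. Suppose that $f\in S^l$ and
$v\in S^j$ with $1\le j\le l+1$. Then each coefficient $a$ of $v$ satisfies
$\hboxb(a\,\theta^{\bar1}\wedge\dots\wedge\theta^{\bar q})\in S^{j-1}$ locally.
Theorem~\ref{FS} applies on the leaf because $0<q<n-1$, and it gives
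$v\in S^{j+1}$. Hence $G\colon S^{l+2}\to S^l$ is an isomorphism on each leaf,
for every $l$.

By Lemma~\ref{comm}, the flows of $X$ and $Y$ identify the leaves in
$\overline C$, locally in $(x,y)$, with one fixed compact contact manifold. (In
the language of \cite{Le}, they are parallel transport in a contact fibration.)
Identify the bundles by parallel transport as well. Then $G$ becomes a family
of isomorphisms between fixed spaces $S^{l+2}$ and $S^l$ that is smooth in
$(x,y)$. The inverses are therefore smooth in $(x,y)$ and uniformly bounded.
This proves bijectivity, and \eqref{leafest} for $k=0$. The general case
follows by induction on $k$ from \eqref{rec}, since $[X,G]$ and $[Y,G]$ lie in
$\Psi_2$.

The operator $L+\lambda$ is injective on the boundary leaves and respects the
splitting, so it maps $\cD_C$ onto $\cD_C$. Finally, $(L^sv,v)$ equals
$\|L^mv\|^2$ if $s=2m$ and is comparable to $\|L^mv\|_{(0,1)}^2$ if $s=2m+1$.
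Now apply \eqref{leafest}.
\end{proof}

From now on $z$ ranges over a fixed compact set disjoint from the spectrum of
$P$, and all constants are uniform in $z$.

\begin{defn}
Let $f,g\in L^2(C)$. A \emph{solution with data $(f,g)$} is a form $u\in V_0$,
supported in $\{x\ge-\epsilon/2\}$, such that
\begin{equation}\label{weak}
Q_z(u,v)=(f,v)+(g,Av)\qquad\text{for all }v\in\cD_C .
\end{equation}
\end{defn}

We allow the term $g$ so that the class of equations is closed under
differentiation.

\begin{lemma}\label{tang}
A solution with data $(f,g)$ satisfies
\begin{equation}\label{basic}
|u|_0\lesssim\|f\|+\|g\| .
\end{equation}
If $s\ge1$, $f\in E^{0,s-1}$ and $g\in E^{0,s}$, then $u\in V_s$ and
$|u|_s\lesssim\|f\|_{(0,s-1)}+\|g\|_{(0,s)}$.
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(C)$ equal to $1$ near $\{x\ge-\epsilon/2\}$. For
$v\in\cD$,
\[
|Q_z(u,v)|=|Q_z(u,\chi v)|\lesssim(\|f\|+\|g\|)\,\|v\|_V .
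\]
The function $(t+1)/|t-z|$ is bounded on the spectrum of $P$, so the spectral
theorem gives \eqref{basic}.

For the second statement we use induction on $s$. Then $u\in V_{s-1}$ is
already controlled, and we may replace $f$ by $f+(z+1)u$ and $Q_z$ by $Q_{-1}$.
Let $j\ge1$. By Lemma~\ref{comm} and \eqref{A-form},
\begin{equation}\label{AL}
[A,L^j]\in\Psi_{2j}+\Psi_{2j-1}A .
\end{equation}
So Lemma~\ref{decomp} and \eqref{ibp} give, for $v,v'\in\cD_C$,
\[
Q_{-1}(v',L^jv)=(Av',L^jAv)+(v',L^{j+1}v)+O\bigl(|v'|_j\,|v|_{j-1}\bigr).
\]
This form is bounded on $V_j$, and by Lemma~\ref{leaf} there are $c,c'>0$ with
\[
\re Q_{-1}(v,L^jv)\ge c|v|_j^2-c'|v|_{j-1}^2\qquad(1\le j\le s).
\]
For $j=0$ the same holds without the negative term. Put $G=L+\lambda$ and
expand $G^s=\sum_j\binom sj\lambda^{s-j}L^j$. The negative term of index $j$
carries one power of $\lambda$ fewer than the positive term of index $j-1$. So
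for large $\lambda$ the form $Q_{-1}(v',G^sv)$ is bounded and coercive on
$V_s$. By \eqref{AL} and \eqref{ibp},
\[
|(f,G^sv)+(g,AG^sv)|\lesssim\bigl(\|f\|_{(0,s-1)}+\|g\|_{(0,s)}\bigr)|v|_s .
\]
The Lax--Milgram lemma yields $u'\in V_s$, satisfying the required estimate,
with
\[
Q_{-1}(u',G^sv)=(f,G^sv)+(g,AG^sv)\qquad(v\in\cD_C).
\]
But $G^s\cD_C=\cD_C$. So $u-u'\in V_0$ is $Q_{-1}$-orthogonal to $\cD_C$, and
$u=u'$.
\end{proof}

\section{Transverse regularity and estimates}

The next proposition is the main step. Differentiating the equation along $Y$
costs two derivatives along the leaves, because $[X,Y]\in\Psi_2$. The indices
are arranged so that the induction has already supplied them.

\begin{prop}\label{main}
Let $k,l\ge0$. If $u$ is a solution with data $f\in E^{k,l}$ and
$g\in E^{k,l+1}$, then $u\in E^{k,l+2}$, $Au\in E^{k,l+1}$, and
\[
\|u\|_{(k,l+2)}+\|Au\|_{(k,l+1)}\lesssim\|f\|_{(k,l)}+\|g\|_{(k,l+1)} .
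\]
\end{prop}

\begin{proof}
The case $k=0$ is Lemma~\ref{tang}. Assume the result for some $k$ and all $l$,
and let $f\in E^{k+1,l}$ and $g\in E^{k+1,l+1}$. Each membership asserted below
comes with a bound by $\|f\|_{(k+1,l)}+\|g\|_{(k+1,l+1)}$. Put $h=Au-g$. The
case $(k,l+1)$ gives
\begin{equation}\label{known}
u\in E^{k,l+3},\qquad Au,\ h\in E^{k,l+2},
\end{equation}
and $u\in V_1$ by Lemma~\ref{tang}.

\emph{Derivatives along $Y$.} Let $U_t=e^{tY}$. This unitary group is given by
parallel transport along the flow of $Y$, times the square root of the
Jacobian. It preserves $\cD_C$ and the support condition, and conjugation by it
preserves each $\Psi_j$, by Lemma~\ref{comm}. Also
\[
\tfrac d{dt}\,U_{-t}W_+U_t=U_{-t}[X,Y]U_t\in\Psi_2 .
\]
So the difference quotient $\delta_t=(U_t-1)/t$ satisfies
\begin{equation}\label{dq}
[A,\delta_t]=U_t(b_tA+\psi_t),\qquad [K,\delta_t]=U_t\psi'_t ,
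\end{equation}
where $b_t\in\Psi_0$ and $\psi_t,\psi'_t\in\Psi_2$ are smooth in $t$, including
at $t=0$. In particular $\delta_t$ maps $V_1$ into $V_0$. Since
$\delta_t^\dagger=-\delta_{-t}$, for $v\in\cD_C$ we have
\begin{align*}
Q_z(\delta_tu,v)
&=-Q_z(u,\delta_{-t}v)+([K,\delta_t]u,v)+([A,\delta_t]u,Av)
  +(Au,[A,\delta_{-t}]v)\\
&=(\delta_tf+[K,\delta_t]u,\,v)+(\delta_tg+[A,\delta_t]u,\,Av)
  +(h,[A,\delta_{-t}]v),
\end{align*}
the second line by \eqref{weak}. In the last term use \eqref{dq} and move
$\psi_{-t}$ onto $U_th\in E^{0,2}$. We find that $\delta_tu$ is a solution
whose data converge in $L^2$, as $t\to0$, to
\[
f_0=Yf+\psi'_0u+\psi_0^\dagger h,\qquad
g_0=Yg+b_0Au+\psi_0u+b_0^\dagger h .
\]
By \eqref{basic}, $\delta_tu$ is Cauchy in $V_0$. Hence $Yu$ is a solution with
data $(f_0,g_0)$. By \eqref{known}, $f_0\in E^{k,l}$ and $g_0\in E^{k,l+1}$. So
the case $(k,l)$ applies to $Yu$ and gives
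\[
Yu\in E^{k,l+2},\qquad YAu=AYu-b_0Au-\psi_0u\in E^{k,l+1}.
\]

\emph{The remaining direction.} In the sense of distributions, \eqref{weak}
says that
\[ A^\dagger Au=f+A^\dagger g-(K-z)u . \]
The right side lies in $E^{k,l+1}$. By \eqref{A-form} and \eqref{known} we
conclude that
\[ W_+u\in E^{k,l+2},\qquad W_-Au\in E^{k,l+1}. \]
Now \eqref{rec} gives $u\in E^{k+1,l+2}$ and $Au\in E^{k+1,l+1}$.
\end{proof}

The further gain recorded by $S^{k;2}$ comes from the following elementary
lemma.

\begin{lemma}\label{gain}
Let $v,v_+,v_-\in C_c^\infty(C)$.
\begin{enumerate}
\item[(a)] If $v_+=v_-$ on $\dO$, then
\[
\sum_\pm\|v_\pm\|_{(k+1,l)}\lesssim
\sum_\pm\bigl(\|W_\pm v_\pm\|_{(k,l)}+\|v_\pm\|_{(k,l+1)}\bigr).
\]
\item[(b)] If $v=0$ on $\dO$, then
\[
\|v\|_{k+2}\lesssim\|W_-W_+v\|_k+\|W_+v\|_{(k,1)}+\|v\|_{(k,2)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $I(a,b)=(Xa,iYb)+(iYa,Xb)$, and let $a=v_+-v_-$ and $b=v_++v_-$. Then
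\[
\sum_\pm\|W_\pm v_\pm\|^2
=\sum_\pm\bigl(\|Xv_\pm\|^2+\|Yv_\pm\|^2\bigr)+\re I(a,b).
\]
Since $a=0$ on $\dO$, integration by parts gives
$I(a,b)=(a,-i[X,Y]b)+O(\|a\|\,\|Yb\|)$. By \eqref{ibp} the first term is
$O(\|a\|_{(0,1)}\|b\|_{(0,1)})$. Absorbing $\|Yb\|$ proves the case $k=l=0$.
Applying this to $\psi v_\pm$ with $\psi\in\Psi_l$ gives the case $k=0$.

For $k\ge1$, it suffices by \eqref{rec} to estimate $\|Yv_\pm\|_{(k,l)}$. The
forms $Yv_\pm$ agree on $\dO$, so the case $k-1$ applies to them. Since
$[W_\pm,Y]\in\Psi_2$,
\[
\|W_\pm Yv_\pm\|_{(k-1,l)}+\|Yv_\pm\|_{(k-1,l+1)}
\lesssim\|W_\pm v_\pm\|_{(k,l)}+\|v_\pm\|_{(k,l+1)} ,
\]
which completes the induction.

(b) Part (a) for the pair $(v_+,v_-)=(v,0)$ and $l=1$ bounds $\|v\|_{(k+1,1)}$.
Next, $Yv=0$ on $\dO$, so (a) applies to the pair $(W_-v,W_+v)$ with $l=0$. As
$[W_+,W_-]\in\Psi_2$, this bounds $\|W_\pm v\|_{k+1}$. Conclude by \eqref{rec}.
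\end{proof}

\section{Proofs of the theorems}\label{S:proofs}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $f\in S^k$ and $u=(P-z)^{-1}f$. Choose $\xi=\xi(x)$ supported in
$\{x\ge-\epsilon/2\}$, and put $v=\xi u$.

\emph{Step 1: localization.} We have $\boxb u=f+zu$ in distributions and
$\|u\|\lesssim\|f\|$. Repeated use of Theorem~\ref{FS} gives
\begin{equation}\label{int}
\|(1-\xi)u\|_{k+2}\lesssim\|f\|_k .
\end{equation}
So $v$ is a solution with data $(f',0)$, where $f'=f-(\boxb-z)((1-\xi)u)$ and
$\|f'\|_k\lesssim\|f\|_k$. Proposition~\ref{main} with $l=0$, the equation
$A^\dagger Av=f'-(K-z)v$, and \eqref{A-form} give
\begin{equation}\label{have}
\|v\|_{(k,2)}+\|Av\|_{(k,1)}+\|W_+v\|_{(k,1)}+\|W_-Av\|_k\lesssim\|f\|_k .
\end{equation}
From now on let $f\in C^\infty(\overline\Omega)$. Then these estimates hold for
all $k$, so $u\in C^\infty(\overline\Omega)$.

\emph{Step 2: boundary conditions.} For $a,b\in C_c^\infty(C)$, Green's formula
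reads
\[
(Aa,b)-(a,A^\dagger b)=\int_{\dO}\gamma\,\langle a,b\rangle\,d\sigma
\]
with a smooth positive measure $d\sigma$. If $b^\top=0$, the left side vanishes
for $a\in\cD_C$, hence for $a=v\in V_0$. Thus $v^\perp=0$ on $\dO$. Taking
$a\in\cD_C$ and $b=Av$, and using \eqref{weak}, we then get $(Av)^\top=0$ on
$\dO$. By \eqref{blocks}, both $u^\perp$ and $(\db u)^\perp$ vanish on $\dO$.

Any smooth form $\varphi$ with $\varphi^\perp=0$ on $\dO$ lies in $\Dom\db^*$.
Indeed, let $\chi_\delta=\chi(x/\delta)$, where $\chi=0$ near $0$ and $\chi=1$
on $(-\infty,-1]$. The compactly supported forms $\chi_\delta\varphi$ converge
to $\varphi$ in the graph norm of $\vartheta_b$, because
$[\vartheta_b,\chi_\delta]\varphi=-(Z_0\chi_\delta)\varphi^\perp$ is uniformly
bounded and supported in $\{x\ge-\delta\}$.

Hence $u\in\Dom\boxb$ and $(\boxb-z)u=f$. Taking $z=-1$, we see that the
bounded operators $(P+1)^{-1}$ and $(\boxb+1)^{-1}$ agree on a dense set.
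Therefore $P=\boxb$.

\emph{Step 3: the gain.} Apply Lemma~\ref{gain}(a) with $l=0$ to the pairs
$(0,(Av)^\top)$, $(v^\perp,0)$ and $(\varrho v,0)$. By \eqref{have},
\begin{equation}\label{one}
\|(Av)^\top\|_{k+1}+\|v^\perp\|_{k+1}+\|\varrho v\|_{k+1}\lesssim\|f\|_k .
\end{equation}
From the form of $A$ in Lemma~\ref{decomp},
\[
W_+v^\perp\in\gamma^{-1}(Av)^\perp+\Psi_0v^\perp,\qquad
W_+(\varrho^2v)\in\gamma^{-1}\varrho^2Av+\Psi_0(\varrho v).
\]
By \eqref{have} and \eqref{one}, $W_-$ applied to either expression has $S^k$
norm $\lesssim\|f\|_k$. So Lemma~\ref{gain}(b) gives
\[ \|v^\perp\|_{k+2}+\|\varrho^2v\|_{k+2}\lesssim\|f\|_k . \]
Finally $\oD v^\top=(Av)^\top-c_1v^\perp$ and $\Lambda^2\in\Psi_2$. Together
with \eqref{int}, these estimates bound every term of $\|u\|_{k;2}$ by a
multiple of $\|f\|_k$. The theorem follows, since $C^\infty(\overline\Omega)$
is dense in $S^k$ and $S^{k;2}$ is complete.
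\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Since $\boxb$ is self-adjoint and nonnegative with closed range, its range is
$(\Ker\boxb)^\perp$ and its spectrum lies in $\{0\}\cup[2r,\infty)$ for some
$r>0$. This gives existence and uniqueness. The mean of $(t-z)^{-1}$ over the
circle $|z|=r$ is $1/t$ for $t>r$ and $0$ for $t=0$. So by the spectral theorem
the solution orthogonal to the kernel is
\[
u=Nf:=\frac1{2\pi}\int_0^{2\pi}(\boxb-re^{i\theta})^{-1}f\,d\theta .
\]
Let $f\in S^k$. By Theorem~\ref{B} and the resolvent identity, the integrand is
a continuous function of $\theta$ with values in $S^{k;2}$, of norm
$\lesssim\|f\|_k$. Hence $u\in S^{k;2}$ and $\|u\|_{k;2}\lesssim\|f\|_k$.

It remains to check that $\boxb$ is bounded from $S^{k;2}$ to $S^k$. Let
$u\in S^{k;2}$ and $v=\xi u$. Then $u-v$ and $v^\perp$ lie in $S^{k+2}$, and
$Av\in S^{k+1}$. As $\boxb v=A^\dagger Av+Kv$, we need only bound
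$\|v^\top\|_{(k,2)}$. Approximate $\Lambda^2v^\top$ in $S^k$ by forms in
$C_c^\infty(C)$. Lemma~\ref{leaf} then yields $v'\in E^{k,2}$ with
$\Lambda^2v'=\Lambda^2v^\top$ and
$\|v'\|_{(k,2)}\lesssim\|\Lambda^2v^\top\|_k$. Now $\Lambda^2$ is symmetric for
the product of the leaf volume with $dx\,dy$, and it maps the test forms on the
interior of $C$ onto themselves. It is therefore injective on distributions,
and $v^\top=v'$.
\end{proof}

\begin{rem}\label{R}
Suppose that the range is closed. The proof shows that the harmonic projection
$1-\boxb N$ is bounded on every $S^k$. In particular, smooth forms are dense in
$\Ker\boxb$. Consequently an inequality
\[ \|u\|_{k;2}\lesssim\|\boxb u\|_k+\|u\|\qquad(k\ge2) \]
for all smooth $u\in\Dom\boxb$, of the kind stated in \cite[\S8]{H3}, would
force the kernel to be finite dimensional, by Rellich's lemma. The examples of
\cite{H1} show that it need not be. This is one reason to work away from $z=0$.
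\end{rem}

\end{document}
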